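\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the upper bound for extremal primes of non-CM elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve without complex multiplication. Under the Generalized Riemann Hypothesis for the symmetric power $L$-functions of $E$, David, Gafni, Malik, Prabhu and Turnage-Butterbaugh showed that $a_p(E)=[2\sqrt p]$ for only $O_E(x^{1/2})$ primes $p\in(x,2x]$. We give a short proof of their theorem. The extremal primes are detected by a single Euler product whose logarithm has non-negative coefficients, and they are counted by evaluating a high derivative of that logarithm at one real point. Neither Beurling--Selberg approximation nor contour integration is needed.
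\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$, of conductor $N$ and without complex multiplication (CM). For $p\nmid N$, Hasse's theorem allows us to write
\[
a_p(E)=p+1-\#E(\F_p)=2\sqrt p\,\cos\theta_p,\qquad \theta_p\in[0,\pi].
\]
By the Sato--Tate conjecture, now a theorem \cite{BLGHT}, the angles $\theta_p$ are equidistributed for the measure $\frac2\pi\sin^2\theta\,d\theta$. We are concerned with the two ends of this distribution. A prime $p\nmid N$ is called \emph{extremal} if $|a_p(E)|=[2\sqrt p]$, where $[y]$ is the integer part of $y$.

The conjecture of James \emph{et al.}\ \cite{JTTWZ}, in the form given by James and Pollack \cite{JP}, is that
\[
\#\{p\le x \;:\; a_p(E)=[2\sqrt p]\}\sim\frac{8}{3\pi}\,\frac{x^{1/4}}{\log x}.
\]
It holds on average over $E$ \cite{GiJ}, and its analogue for CM curves is proved in \cite{JP}. For an individual non-CM curve, David, Gafni, Malik, Prabhu and Turnage-Butterbaugh \cite{DGMPT} obtained the upper bound $O_E(x^{1/2})$ under the Generalized Riemann Hypothesis (GRH), building on work of Rouse and Thorner \cite{RT}. Gafni, Thorner and Wong \cite{GTW} later used the main proposition of \cite{DGMPT} to prove the unconditional bound $O_E(x(\log\log x)^2/(\log x)^2)$.

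Only the even symmetric powers of $E$ will be needed. For even $n\ge0$ and $\re s>1$, let
\[
L(s,\Sym^n(E))=\prod_{p\mid N}L_p(s,\Sym^n(E))\prod_{p\nmid N}\ \prod_{|h|\le n/2}\left(1-\frac{e^{2ih\theta_p}}{p^{s}}\right)^{-1},
\]
so that $L(s,\Sym^0(E))=\zeta(s)$. Put $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, and let $r_n\in\{0,1\}$ be congruent to $n/2$ modulo $2$. The completed $L$-function is\footnote{This is the gamma factor of \cite[Conjecture 1.1(b)]{RT} in weight $2$, rewritten with the duplication formula.}
\begin{equation}\label{completed}
\Lambda(s,\Sym^n(E))=N_n^{s/2}\,L(s,\Sym^n(E))\,\Gamma_\R(s+r_n)\prod_{h=1}^{n/2}\Gamma_\R(s+h)\Gamma_\R(s+h+1).
\end{equation}
The conductor $N_n$ and the factors at $p\mid N$ enter only through two standard facts, verified in Appendix \ref{appendix}:
\begin{equation}\label{local}
N_n\le N^{n+1},\qquad\qquad L_p(s,\Sym^n(E))=\prod_{j=0}^{n}(1-\beta_{j}p^{-s})^{-1}\quad\text{with all } |\beta_j|\le1 .
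\end{equation}

The hypotheses of \cite{DGMPT} are analytic continuation, the functional equation and GRH. As in \cite[Conjecture 1.1 and Section 2.1]{RT}, they mean that the function $\Lambda(s,\Sym^n(E))$, multiplied by $s(s-1)$ when $n=0$,
\begin{enumerate}
\item[(i)] is entire of order one, and is invariant up to a constant factor under $s\mapsto 1-s$;
\item[(ii)] has all its zeros on the line $\re s=1/2$.
\end{enumerate}
All of (i), including the order of growth, is now known. Indeed, Newton and Thorne \cite[Theorem A]{NT} proved that $\Sym^n(E)$ is cuspidal automorphic for every $n\geq 1$, so the theory of \cite{GoJ} applies. The following is \cite[Theorem 1.2]{DGMPT}, with both signs counted and the dependence on $E$ made explicit.

\begin{thm}\label{main}
Let $E/\Q$ be a non-CM elliptic curve of conductor $N$, and suppose that \textup{(i)} and \textup{(ii)} hold for all even $n\ge0$. Then for $x\ge3$,
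\[
\#\{x<p\le2x\;:\;|a_p(E)|=[2\sqrt p]\}\ \ll\ x^{1/2}\,\frac{\log (Nx)}{\log x}\ \ll_E\ x^{1/2}.
\]
\end{thm}

Here and below, implied constants without a subscript are absolute.

The proof in \cite{DGMPT} has two main inputs. The first is a bound for the Chebyshev coefficients of the Selberg majorant of $[0,1/M]$, obtained by a detailed study of the Beurling and Vaaler polynomials. The second is the smoothed prime number theorem \cite[Proposition 3.5]{RT}, which comes from a contour integral and is extended in \cite{DGMPT} to all conductors. From these papers we keep the plan of using about $x^{1/4}$ symmetric powers and a smooth weight on the primes, but we use neither input. The first is replaced by the identity \eqref{fejer}, which leaves no coefficients to estimate. The second is replaced by Lemma \ref{derivative}, which needs only Hadamard's factorization theorem and calculus.

The devices themselves are classical. The identity \eqref{fejer} is Fej\'er's, and is also a case of the Clebsch--Gordan formula. (The Fej\'er kernel occurs in \cite{DGMPT} as a building block of the majorant.) The resulting positivity is that of a Rankin--Selberg square, familiar from proofs of zero-free regions; see for example \cite{Th}. High derivatives of $L'/L$ are a standard tool in Tur\'an's method for zero density estimates, as in \cite{Ga}, and the weight they produce is the kernel of the Post--Widder inversion formula \cite[Chapter VII]{Wi}.

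\section{Prime sums weighted by the Fej\'er kernel}

In this section we bound the sum over primes of a non-negative function of $\theta_p$ which peaks at $0$ and $\pi$. For an integer $M\ge1$, let
\begin{equation}\label{fejer}
K_M(\theta)=\left(\frac{\sin M\theta}{\sin\theta}\right)^2=\Bigg|\sum_{h=0}^{M-1}e^{2ih\theta}\Bigg|^2=\sum_{j=0}^{M-1}\ \sum_{|h|\le j}e^{2ih\theta}.
\end{equation}
The last equality holds because $e^{2ih\theta}$ has coefficient $\max(M-|h|,0)$ on both sides. At $\theta=\theta_p$, the inner sum on the right is the sum of the local roots of $L(s,\Sym^{2j}(E))$.

We begin with a general lemma. Zeros are always counted with multiplicity.

\begin{lemma}\label{derivative}
Suppose that $(s-1)Z(s)$ is entire of order at most one and has no zeros with $\re s>1/2$. Suppose also that $-\frac{Z'}{Z}(s)=\sum_{m\ge2}b(m)m^{-s}$ for $\re s>1$, with all $b(m)\ge0$. Then for $x\ge3$,
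\[
\sum_{x<m\le2x}b(m)\ll x+x^{1/2}\sum_\rho\frac{1}{1+|\rho-\frac12|^2},
\]
where $\rho$ runs over all the zeros of $(s-1)Z(s)$.
\end{lemma}

\begin{proof}
Take the logarithmic derivative of the Hadamard product of $(s-1)Z(s)$, and differentiate it $k\ge1$ more times. For $s>1$ this gives
\[
\sum_{m}b(m)\frac{(\log m)^k}{k!\,m^{s}}=\frac1{(s-1)^{k+1}}-\sum_\rho\frac1{(s-\rho)^{k+1}}.
\]
Let $\lambda=[\log x]\ge1$, and choose $k=\lambda^2$ and $s=\lambda+\frac12$. After multiplication by $\lambda^{k+1}$, the identity reads
\begin{equation}\label{identity}
\sum_m\frac{b(m)}{\sqrt m}\,w(\log m)=\left(1-\frac1{2\lambda}\right)^{-k-1}-\sum_\rho\left(1-\frac{\rho-\frac12}{\lambda}\right)^{-k-1},
\qquad w(t)=\frac{\lambda^{k+1}t^ke^{-\lambda t}}{k!}.
\end{equation}
The parameters are chosen so that $w$ has a peak of height and width about $1$ at $t=\lambda$.

Every term on the left is non-negative. If $x<m\le2x$, then $\log m=\lambda+u$ with $0\le u\le2$. Stirling's formula and the inequality $\log(1+v)\ge v-v^2/2$ for $v\ge0$ give
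\[
w(\lambda+u)=\frac{\sqrt k\,k^ke^{-k}}{k!}\left(1+\frac u\lambda\right)^{\lambda^2}e^{-\lambda u}\gg e^{-u^2/2}\gg1 .
\]
Hence the left side of \eqref{identity} is $\gg x^{-1/2}\sum_{x<m\le2x}b(m)$.

On the right, the first term is at most $e^{\lambda/2+1}\ll x^{1/2}$, since $-\log(1-v)\le v+v^2$ for $0\le v\le\frac12$. For a zero $\rho$, the number $z=\rho-\frac12$ has $\re z\le0$, so Bernoulli's inequality gives
\[
\left|1-\frac z\lambda\right|^{k+1}\ge\left(1+\frac{|z|^2}{k}\right)^{(k+1)/2}\ge1+\frac{|z|^2}2 .
\]
The lemma follows on inserting these three bounds in \eqref{identity}.
\end{proof}

\begin{prop}\label{primesum}
Under the hypotheses of Theorem \ref{main}, for all integers $M\ge1$ and all $x\ge3$,
\[
\sum_{\substack{x<p\le2x\\ p\nmid N}}K_M(\theta_p)\log p\ll x+x^{1/2}M^2\log(NM).
\]
\end{prop}

\begin{proof}
Since $1+3+\dots+(2M-1)=M^2$, we may use \eqref{completed} and \eqref{local} to write
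\begin{align*}
F(s)&=\prod_{j=0}^{M-1}L(s,\Sym^{2j}(E))=\prod_p\prod_{\nu=1}^{M^2}(1-\alpha_{\nu,p}\,p^{-s})^{-1},\\
\xi(s)&=s(s-1)\prod_{j=0}^{M-1}\Lambda(s,\Sym^{2j}(E))=s(s-1)\,Q^{s/2}F(s)\prod_{\nu=1}^{M^2}\Gamma_\R(s+\mu_\nu),
\end{align*}
where $|\alpha_{\nu,p}|\le1$, $1\le Q\le N^{M^2}$ and $0\le\mu_\nu\le M$. Let $Z(s)$ be $F(s)$ with the Euler factors at $p\mid N$ removed. By \eqref{fejer},
\[
-\frac{Z'}{Z}(s)=\sum_{p\nmid N}\sum_{r\ge1}\frac{K_M(r\theta_p)\log p}{p^{rs}}\qquad(\re s>1),
\]
and these coefficients are non-negative. Moreover,
\begin{equation}\label{factor}
(s-1)Z(s)=Q^{-s/2}\,\xi(s)\cdot\frac1s\prod_{\nu=1}^{M^2}\frac1{\Gamma_\R(s+\mu_\nu)}\cdot\prod_{p\mid N}\prod_{\nu=1}^{M^2}(1-\alpha_{\nu,p}\,p^{-s}).
\end{equation}
The pole of $1/s$ is cancelled by the factor $1/\Gamma_\R(s)$ belonging to $\zeta(s)$, so by (i) this function is entire of order at most one. By Lemma \ref{derivative}, it suffices to show that its zeros satisfy $\re\rho\le\frac12$ and
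\begin{equation}\label{zerosum}
\sum_\rho\frac1{1+|\rho-\frac12|^2}\ll M^2\log(NM).
\end{equation}
We take the factors of \eqref{factor} in turn.

By (ii), the zeros of $\xi$ are of the form $\frac12+i\gamma$ with $\gamma$ real. By (i), the function $\xi(\frac12+z)$ is even or odd, so its Hadamard product has the form $cz^a\prod_{\gamma>0}(1+z^2/\gamma^2)$. Taking the logarithmic derivative at $z=1$, we get
\[
\sum_{\gamma}\frac1{1+\gamma^2}=\frac{\xi'}{\xi}\Big(\frac32\Big)
=\frac83+\frac{\log Q}2+\frac{F'}{F}\Big(\frac32\Big)+\sum_{\nu=1}^{M^2}\frac{\Gamma_\R'}{\Gamma_\R}\Big(\frac32+\mu_\nu\Big)\ll M^2\log(NM).
\]
Here we used $|\frac{F'}{F}(\frac32)|\le M^2|\frac{\zeta'}{\zeta}(\frac32)|$, and $\frac{\Gamma_\R'}{\Gamma_\R}(t)\ll\log t$ for $t\ge\frac32$.

The zeros of $1/\Gamma_\R(s+\mu_\nu)$ are simple and lie at $-\mu_\nu,-\mu_\nu-2,-\mu_\nu-4,\dots$. They contribute $O(1)$ to \eqref{zerosum} for each $\nu$, and hence $O(M^2)$ in all.

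The zeros of $1-\alpha_{\nu,p}\,p^{-s}$, if there are any, are simple and are spaced $2\pi/\log p$ apart on a vertical line in the half-plane $\re s\le0$. They contribute $O(\log p)$ for each $\nu$ and each $p\mid N$, and hence $O(M^2\log N)$ in all. This proves \eqref{zerosum}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Take $M=[x^{1/4}]$, and let $p\in(x,2x]$ satisfy $|a_p(E)|=[2\sqrt p]$. Then $p\nmid N$, since $|a_p(E)|\le1$ at the bad primes. The angle $\phi=\min(\theta_p,\pi-\theta_p)$ satisfies
\[
\sin^2\phi=\frac{(2\sqrt p-|a_p(E)|)(2\sqrt p+|a_p(E)|)}{4p}\le\frac1{\sqrt p}\le\frac1{M^2}.
\]
We now apply the inequality $\sin t\ge 2t/\pi$, valid on $[0,\pi/2]$, twice. It gives first $M\phi\le\pi/2$, and then $\sin M\phi\ge\frac2\pi M\phi\ge\frac2\pi M\sin\phi$. Thus $K_M(\theta_p)=K_M(\phi)\ge4M^2/\pi^2$. Since $K_M\ge0$ everywhere, Proposition \ref{primesum} yields
\begin{align*}
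\#\{x<p\le2x\;:\;|a_p(E)|=[2\sqrt p]\}
&\le\frac{\pi^2}{4M^2\log x}\sum_{\substack{x<p\le2x\\ p\nmid N}}K_M(\theta_p)\log p\\
&\ll\frac{x}{M^2\log x}+\frac{x^{1/2}\log(NM)}{\log x}\ \ll\ x^{1/2}\,\frac{\log(Nx)}{\log x},
\end{align*}
as required. \qed

\appendix
\section{}\label{appendix}

For completeness we verify \eqref{local}. Exact formulas for all reduction types are given by Martin and Watkins \cite[Section 3]{MW}, and conductor bounds of the same shape appear in \cite[Section 5]{Ro} and \cite[Appendix A]{DGMPT}. Fix $p\mid N$ and a prime $\ell\ne p$. Let $V$ be the dual of $T_\ell(E)\otimes\Q_\ell$, viewed as a representation of $G=\mathrm{Gal}(\overline{\Q}_p/\Q_p)$.

\subsection{The conductors}
The conductor exponent of an $\ell$-adic representation $W$ of $G$ is $\int_{-1}^\infty\operatorname{codim}W^{G^u}\,du$, where the $G^u$ are the ramification groups in the upper numbering \cite[Theorem 1]{Ul}. A group acting trivially on $V$ also acts trivially on $\Sym^nV$, which has dimension $n+1$. Therefore
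\[
\operatorname{codim}\,(\Sym^nV)^{G^u}\le(n+1)\operatorname{codim}V^{G^u}.
\]
Integrating over $u$ for each $p\mid N$ gives $N_n\le N^{n+1}$.

\subsection{The local factors}
Let $I\subset G$ be the inertia group and $\Phi\in G$ a geometric Frobenius element. The non-zero $\beta_j$ in \eqref{local} are, by definition, the eigenvalues of $p^{-n/2}\Phi$ on $(\Sym^nV)^I$.

Suppose that $E$ acquires good reduction over a Galois extension of $\Q_p$ of degree $d$. Then $\Phi^d$ acts on $V$ as the $p^d$-power Frobenius of the reduced curve. By Hasse's theorem, the eigenvalues of $\Phi$ on $V$ have modulus $p^{1/2}$, so every non-zero $\beta_j$ has modulus $1$.

Otherwise $E$ is a Tate curve up to a quadratic twist, and the twist does not affect $\Sym^nV$ because $n$ is even. For a Tate curve, $V$ has a basis $e_1,e_2$ such that $G$ fixes $e_1$ and some element of $I$ sends $e_2$ to $e_2+ce_1$ with $c\neq0$. Then $(\Sym^nV)^I$ is spanned by $e_1^n$, and the only non-zero $\beta_j$ is $p^{-n/2}\le1$.

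\begin{thebibliography}{DGMPT20}

\bibitem[BGHT11]{BLGHT}
T. Barnet-Lamb, D. Geraghty, M. Harris, and R. Taylor.
A family of Calabi--Yau varieties and potential automorphy II.
{\em Publ. Res. Inst. Math. Sci.}, 47(1):29--98, 2011.

\bibitem[DGMPT20]{DGMPT}
C. David, A. Gafni, A. Malik, N. Prabhu, and C. L. Turnage-Butterbaugh.
Extremal primes for elliptic curves without complex multiplication.
{\em Proc. Amer. Math. Soc.}, 148(3):929--943, 2020. arXiv:1807.05255.

\bibitem[GTW21]{GTW}
A. Gafni, J. Thorner, and P.-J. Wong.
Almost all primes satisfy the Atkin--Serre conjecture and are not extremal.
{\em Res. Number Theory}, 7, 2021. arXiv:2003.09026.

\bibitem[Gal70]{Ga}
P. X. Gallagher.
A large sieve density estimate near $\sigma=1$.
{\em Invent. Math.}, 11:329--339, 1970.

\bibitem[GJ18]{GiJ}
L. Giberson and K. James.
An average asymptotic for the number of extremal primes of elliptic curves.
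{\em Acta Arith.}, 183(2):145--165, 2018.

\bibitem[GJ72]{GoJ}
R. Godement and H. Jacquet.
{\em Zeta functions of simple algebras}.
Lecture Notes in Mathematics, Vol. 260. Springer, 1972.

\bibitem[JP17]{JP}
K. James and P. Pollack.
Extremal primes for elliptic curves with complex multiplication.
{\em J. Number Theory}, 172:383--391, 2017.

\bibitem[JTTWZ16]{JTTWZ}
K. James, B. Tran, M.-T. Trinh, P. Wertheimer, and D. Zantout.
Extremal primes for elliptic curves.
{\em J. Number Theory}, 164:282--298, 2016.

\bibitem[MW06]{MW}
P. Martin and M. Watkins.
Symmetric powers of elliptic curve $L$-functions.
In {\em Algorithmic number theory}, Lecture Notes in Comput. Sci. 4076, pages 377--392. Springer, 2006.

\bibitem[NT21]{NT}
J. Newton and J. A. Thorne.
Symmetric power functoriality for holomorphic modular forms, II.
{\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 134:117--152, 2021.

\bibitem[Rou07]{Ro}
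J. Rouse.
Atkin--Serre type conjectures for automorphic representations on $\mathrm{GL}(2)$.
{\em Math. Res. Lett.}, 14(2):189--204, 2007.

\bibitem[RT17]{RT}
J. Rouse and J. Thorner.
The explicit Sato--Tate conjecture and densities pertaining to Lehmer-type questions.
{\em Trans. Amer. Math. Soc.}, 369(5):3575--3604, 2017.

\bibitem[Tho21]{Th}
J. Thorner.
Effective forms of the Sato--Tate conjecture.
{\em Res. Math. Sci.}, 8, 2021. arXiv:2002.10450.

\bibitem[Ulm16]{Ul}
D. Ulmer.
Conductors of $\ell$-adic representations.
{\em Proc. Amer. Math. Soc.}, 144(6):2291--2299, 2016. arXiv:1307.4525.

\bibitem[Wid41]{Wi}
D. V. Widder.
{\em The Laplace transform}.
Princeton University Press, 1941.

\end{thebibliography}

\end{document}
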